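\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\FOM}{\mathrm{FO{+}MOD}}
\newcommand{\FOR}{\mathrm{FO[Reg]}}
\newcommand{\FORC}{\mathrm{FO[Reg,conn]}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\ltp}{\mathrm{ltp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Order-invariant logic with counting]{Order-Invariant Logic with
Modular Counting and Connectivity on Graphs with Excluded Topological
Subgraphs}
\author{Claude}
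\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that model-checking for order-invariant first-order logic with
modular counting is non-uniformly fixed-parameter tractable on graphs
with an excluded topological subgraph. Every sentence can be evaluated
in time $O(n^c)$, where $c$ depends neither on the sentence nor on the
excluded graph. The result still holds if we add a quantifier for every
regular language and predicates for connectivity after vertex deletions.
With these predicates it does not extend to classes of bounded
expansion, under the usual complexity assumptions.

Eickmeyer and Kawarabayashi proved tractability on these graphs for
successor-invariant first-order logic. The logic considered here is not
local, even on graphs of degree two, and our algorithm does not work by
constructing a good order. Instead, it computes the logical type of
\emph{some} ordered expansion of the input without finding that
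expansion. On graphs of bounded degree, we exhibit a coset in a finite
group all of whose elements come from orders. We then compute one element
of this coset as a product in which all factors that are hard to evaluate
cancel.
\end{abstract}

\maketitle

\section{Introduction}

The model-checking problem for a logic asks whether a given sentence
$\varphi$ holds in a given finite structure $A$. For first-order logic
($\FO$) the obvious algorithm takes time $n^{O(|\varphi|)}$ on structures
with $n$ elements, and one would like to remove $\varphi$ from the
exponent. The problem is \emph{fixed-parameter tractable} (fpt) on a class
of structures if one algorithm solves it in time $f(|\varphi|)\cdot n^c$
with $f$ computable. It is \emph{non-uniformly} fpt if there is a constant
$c$ such that each sentence has an algorithm running in time $O(n^c)$.

For plain $\FO$ the tractable graph classes are now well understood. They
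include the nowhere dense classes~\cite{gks} and, by a recent theorem of
Dreier, M\"ahlmann and Toru\'nczyk~\cite{dmt}, all monadically dependent
classes.

\subsection*{Invariant Logics}

A query evaluated by a computer can inspect the order in which the data
is stored, but its answer should not depend on that order. This is
modelled by \emph{order-invariant} sentences. These may use a linear order
on the universe, provided that all orders give the same truth value.
\emph{Successor-invariant} sentences may only use the successor relation
of the order.

Successor-invariant $\FO$ was shown to be fpt on planar graphs by
Engelmann et al.~\cite{eks}, on graphs with excluded minors by Eickmeyer
et al.~\cite{ekk}, and on graphs with excluded topological subgraphs by
Eickmeyer and Kawarabayashi~\cite{ek}. Van den Heuvel et al.~\cite{vdh}
extended this to classes of bounded expansion; see also~\cite{ordered}.
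These algorithms add a successor relation in a way that keeps the input
sparse.

For linear orders the same strategy works on graphs of bounded
twin-width, given a contraction sequence, and hence on graphs with
excluded minors~\cite{tww1}. It breaks down on graphs of degree three.
These have unbounded twin-width~\cite{tww2}, and $\FO$ is hard on every
hereditary class of ordered graphs of unbounded twin-width~\cite{tww4}.
The tractability of order-invariant $\FO$ on sparse classes was posed as a
problem in~\cite{ek}. Ghasemi and Grange~\cite{gg} recently established it
on graphs of bounded degree for a fragment called cluster first-order
logic.

\subsection*{Counting and Connectivity}

Our concern is what happens when order is combined with counting. Let
$\FOM$ be $\FO$ with quantifiers that count modulo fixed integers. An
order-invariant $\FOM$-sentence can express that a binary relation is an
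even permutation, by counting inversions (cf.~Niemist\"o~\cite{niem}).
This distinguishes one directed cycle of length $2m$ from two of length
$m$, which no $\FOM$-sentence without order does for large
$m$~\cite{nurm}. So the order cannot be eliminated, and counting
neighbourhoods of bounded radius does not suffice for model-checking, even
in degree two.

We treat a larger logic, $\FORC$. Its quantifiers run an arbitrary finite
automaton over the universe in the given order. They are the unary monoid
quantifiers of Barrington et al.~\cite{bis}, and they include modular
counting. The logic also has the predicates of separator
logic~\cite{boj,ssv}, which state that two vertices remain connected when
some other vertices are deleted.

Theorem~\ref{thm:main} says that order-invariant $\FORC$ is non-uniformly
fpt on graphs with an excluded topological subgraph. Compared with the
main theorem of~\cite{ek}, the successor relation is replaced by the full
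order, and counting and connectivity are added. In one respect the
statement is weaker: our algorithm uses a finite table, depending on the
sentence and the excluded graph, which we do not know how to compute.

The main work concerns graphs of bounded degree. We cut the vertex set
into boundedly many intervals, so that the type of the ordered graph is
determined by the types of certain subgraphs with small components. A
bounded number of vertices, placed at the ends of the intervals, forces
these types into finite groups. For ordinary first-order types the groups
would be trivial. With counting they record quantities such as the parity
of the number of occurrences of a pattern in an arbitrary permutation,
which we cannot afford to compute. We show that a whole coset of tuples of
group elements is realised by orders. We then write one element of the
coset as an alternating product over polylogarithmically many orders. In
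each coordinate this product cancels down to factors in which the orders
on the intervals differ by only boundedly many steps of a radix sort. A
finite automaton can evaluate such factors.

\section{Preliminaries and Notation}

We write $[n]=\{1,\dots,n\}$. \emph{Polynomial time} always means time
$O(n^c)$ with an absolute constant $c$. The implied factor and the
algorithm may depend on all data declared to be fixed. In particular, an
algorithm may use any function between finite sets that depends only on
the fixed data. A quantity is \emph{bounded} if it has an upper bound
depending only on these data.

\subsection{Graphs}

Graphs are finite and simple. A \emph{coloured graph} is a graph with
unary relations from a fixed finite set. We write $N_r(v)$ for the set of
vertices at distance at most $r$ from $v$. A graph $H$ is a
\emph{topological subgraph} of $G$ if $G$ has a subgraph isomorphic to a
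subdivision of $H$.

Tree-decompositions are rooted. For a node $t$ let $V_t$ be its bag, and
let $\alpha_t$ be the intersection of $V_t$ with the bag of the parent,
with $\alpha_t=\emptyset$ at the root. Let $C_t$ be the union of the bags
of $t$ and its descendants, and let $I_t=C_t\setminus\alpha_t$. The
\emph{adhesion} is $\max_t|\alpha_t|$. The \emph{torso} at $t$ arises from
$G[V_t]$ by making $\alpha_t$, and $\alpha_s$ for each child $s$, into
cliques. A vertex set $X$ is \emph{$(\kappa,k)$-unbreakable} in a graph if
every separation of order at most $k$ has a side containing at most
$\kappa$ vertices of $X$.

Two disjoint vertex sets are \emph{homogeneous} if all or none of the
possible edges between them are present. A \emph{$d$-contraction sequence}
is a sequence of partitions of the vertex set that leads from singletons
to a single part by merging two parts at a time, and in which each part is
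always homogeneous to all but at most $d$ other parts.

\subsection{Logics}

Structures are finite and relational. The \emph{Gaifman graph} of $A$
joins two distinct elements if they occur in a common tuple of a relation.
We write $(A,<)$ for an expansion of $A$ by a linear order. The order does
not contribute to the Gaifman graph.

The logic $\FOR$ extends $\FO$ on ordered structures by the following
rule. If $\cL$ is a regular language over $\{0,1\}^m$ and
$\varphi_1,\dots,\varphi_m$ are formulae, then so is
\[
Q_{\cL}\,x\,(\varphi_1,\dots,\varphi_m).
\]
To evaluate it, let $x$ run through the universe in increasing order and
record the truth values of $\varphi_1,\dots,\varphi_m$ at each element.
The formula holds if the resulting word is in $\cL$. The quantifiers
$\exists$ and $\forall$ and the modular counting quantifiers are special
cases.

The logic $\FORC$ also has atomic formulae $\conn_k(x,y,z_1,\dots,z_k)$
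for $k\ge0$. They state that the Gaifman graph has a path from $x$ to $y$
containing none of $z_1,\dots,z_k$. A sentence is \emph{order-invariant on
$A$} if it has the same truth value in all expansions $(A,<)$. We write
$A\models\varphi$ if this value is true.

\subsection{Types}

Fix $\ell\ge2$. For words $u,v$ over a finite alphabet $\Sigma$, put
$u\approx v$ if every homomorphism from $\Sigma^*$ to a monoid with at
most $\ell$ elements identifies them. This is a congruence of finite
index, and we denote the class of $u$ by $[u]$. We shall use the following
immediate fact throughout: for every homomorphism $f$ between free
monoids, $[u]$ determines $[f(u)]$. In particular, we may rename or erase
letters.

For a tuple $\bar a$ in an ordered structure with elements
$b_1<\dots<b_n$, let $\tp_0(\bar a)$ be its atomic type, and let
\[
\tp_{j+1}(\bar a)=
\bigl(\tp_0(\bar a),\ [\tp_j(\bar ab_1)\cdots\tp_j(\bar ab_n)]\bigr).
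\]
For $q\ge1$, the \emph{$(q,\ell)$-type} $\tp_q(A,<)$ is the value of
$\tp_q$ at the empty tuple. The following facts are immediate by induction
on $j$, for a fixed vocabulary and tuple length.
\begin{itemize}
\item $\tp_j$ takes finitely many values, each definable in $\FOR$.
\item $\tp_{j+1}(\bar a)$ determines $\tp_j(\bar a)$.
\item $\tp_j(\bar a)$ determines the truth of all $\FOR$-formulae of
quantifier depth at most $j$ whose languages are recognised by monoids
with at most $\ell$ elements.
\end{itemize}

A class of coloured graphs \emph{admits type selection} if for all fixed
$q,\ell$ there is a polynomial-time algorithm which, given $G$ in the
class, outputs $\tp_q(G,<)$ for some linear order $<$. The algorithm need
not output the order.

Suppose that fixed first-order formulae define a structure $A$ on a subset
of the vertices of a coloured graph $G$. An order on $G$ restricts to an
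order on $A$, and $\FOR$-sentences about $A$ translate into
$\FOR$-sentences about $G$, because an automaton can skip the vertices
outside $A$. Hence the $(q',\ell')$-type of $(G,<)$ determines the
$(q,\ell)$-type of $(A,<)$, for suitable $q',\ell'$.

\section{Model-Checking for Order-Invariant Logic with Counting and
Connectivity}

Our main result is as follows.

\begin{theorem}\label{thm:main}
There is a constant $c$ with the following property. For every graph $H$,
every finite relational vocabulary $\sigma$ and every $\FORC$-sentence
$\varphi$ over $\sigma\cup\{<\}$ there is an algorithm which, given a
$\sigma$-structure $A$ with $n$ elements whose Gaifman graph excludes $H$
as a topological subgraph, computes in time $O(n^c)$ the truth value of
$\varphi$ in $(A,<)$ for some linear order $<$.

In particular, the algorithm decides whether $A\models\varphi$ whenever
$\varphi$ is order-invariant on $A$.
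\end{theorem}

The proof rests on three lemmas. The first two deal with the pieces of a
tree-decomposition.

\begin{lemma}\label{lem:degree}
For every $d$, the coloured graphs with at most $d$ vertices of degree
greater than $d$ admit type selection.
\end{lemma}

\begin{lemma}\label{lem:minor}
For every $h$, the coloured graphs without a $K_h$-minor admit type
selection.
\end{lemma}

The third lemma puts the pieces together. Consider a tree-decomposition of
adhesion at most $\kappa$ of a coloured graph $G$, and enumerate each set
$\alpha_t$. Let $\Delta$ consist of the colours, the edge relation and,
optionally, $\conn_0,\dots,\conn_k$.

We define a structure $\bI_t$ with universe $I_t$. It has one relation for
each $R\in\Delta$ and each way of filling some of the argument places of
$R$ (possibly none or all) with numbers from $[\kappa]$. This relation is
obtained by evaluating $R$ in $G[C_t]$ with the $i$th vertex of $\alpha_t$
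in every place filled with $i$. It is empty if one of these vertices does
not exist. The vocabulary of $\bI_t$ does not depend on $t$.

Suppose that an order $<_s$ on $I_s$ is chosen for each child $s$ of $t$.
The \emph{skeleton} $\Sk_t$ consists of $G[V_t]$ together with a vertex $s$
for each child $s$ and, for each $i\le|\alpha_s|$, a \emph{port} adjacent
to $s$ and to the $i$th vertex of $\alpha_s$. Additional colours
distinguish the three kinds of vertices, give the number $i$ of each port
and the enumeration of $\alpha_t$, and label each child $s$ with
$\tp_q(\bI_s,<_s)$. To construct the skeleton we need only these types,
not the orders.

\begin{lemma}\label{lem:glue}
Fix $\Delta,\kappa,q,\ell$. There are $q',\ell'$ and a function $F$ such
that the following holds for all $G$, $t$ and $(<_s)_s$ as above. If
$\Delta$ contains connectivity predicates, assume that $V_t$ is
$(\kappa,k)$-unbreakable in $G[C_t]$. Then for every order $\prec$ on
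$\Sk_t$ there is an order $<$ on $I_t$ such that $F$ maps the
$(q',\ell')$-type of $(\Sk_t,\prec)$ to the $(q,\ell)$-type of
$(\bI_t,<)$.
\end{lemma}

We prove Lemmas~\ref{lem:minor} and~\ref{lem:glue} in
Section~\ref{sec:comp} and Lemma~\ref{lem:degree} in
Section~\ref{sec:degree}. We also use two decomposition theorems.

\begin{theorem}[Grohe and Marx~\cite{gm}]\label{thm:gm}
For every $h$ there is $\kappa$ such that, given a graph excluding $K_h$
as a topological subgraph, one can compute in polynomial time a
tree-decomposition of adhesion at most $\kappa$ in which each torso has no
$K_\kappa$-minor or has at most $\kappa$ vertices of degree greater than
$\kappa$.
\end{theorem}

\begin{theorem}[Cygan et al.~\cite{clpps}]\label{thm:unbreak}
For every $k$ there is $\kappa$ such that, given a graph $G$, one can
compute in polynomial time a tree-decomposition of adhesion at most
$\kappa$ in which every bag $V_t$ is $(\kappa,k)$-unbreakable in $G[C_t]$.
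Moreover, for every non-root node $t$, the graph $G[I_t]$ is connected and
every vertex of $\alpha_t$ has a neighbour in $I_t$.
\end{theorem}

For disconnected graphs, Theorem~\ref{thm:unbreak} is obtained by joining
the decompositions of the components below a root with an empty bag.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that the coloured graphs excluding $K_h$ as a topological
subgraph admit type selection. Compute the decomposition of
Theorem~\ref{thm:gm}. Whenever several children of a node have the same
adhesion set $\alpha$, attach them to that node through a binary tree of
new nodes with bag $\alpha$. The old torsos do not change, and now at most
two children of any node have the same adhesion set.

The skeletons at new nodes have bounded size. If the torso at an old node
$t$ has no $K_\kappa$-minor, then $\Sk_t$ has no $K_{2\kappa+2}$-minor,
being a subgraph of a clique-sum of the torso and graphs with at most
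$2\kappa+1$ vertices. In the other case, a vertex of degree at most
$\kappa$ in the torso lies in at most $2^\kappa$ cliques of the torso, so
it is adjacent to at most $2^{\kappa+1}$ ports. Then $\Sk_t$ has at most
$\kappa$ vertices of degree greater than $\kappa+2^{\kappa+1}$.

We work from the leaves to the root, with no connectivity predicates in
$\Delta$. At a node $t$ we build $\Sk_t$ from the types selected for the
children. We select a $(q',\ell')$-type for it by Lemma~\ref{lem:degree}
or~\ref{lem:minor} and apply Lemma~\ref{lem:glue}. By induction, the result
is the type of $\bI_t$ under some order. At the root we obtain the type of
$G$ under some order.

Next we add $\conn_0,\dots,\conn_k$ to $\Delta$ and use the decomposition
of Theorem~\ref{thm:unbreak}, with its constant $\kappa$. Let
$h'=\max\{h,\kappa+2,4\}$. We claim that every skeleton excludes $K_{h'}$
as a topological subgraph. Children and ports have too small a degree to
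be branch vertices of a subdivision of $K_{h'}$. Each child $s$ is used by
at most one path of such a subdivision, and its passage through $s$ and
two ports can be replaced by a path through $I_s$. This would give a
subdivision of $K_{h'}$ in $G$, which proves the claim. By the first part
of the proof the skeletons admit type selection. The same bottom-up
procedure therefore selects a type of $G$ expanded by
$\conn_0,\dots,\conn_k$. This proves the theorem for coloured graphs.

Finally, let $A$ be a $\sigma$-structure. We encode it by a coloured graph
containing the elements of $A$ and a vertex for each tuple of each
relation, coloured by the relation symbol. This vertex is joined to the
$i$th entry of its tuple by a path of length two whose middle vertex has
colour $i$. The Gaifman graph has bounded degeneracy and thus $O(n)$
cliques, so the encoding has size $O(n)$. The new vertices have bounded
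degree, and a passage through a tuple vertex can be replaced by an edge of
the Gaifman graph. Hence the encoding excludes a fixed clique as a
topological subgraph. It also has the same connectivity predicates as $A$
on the elements of $A$. As $A$ is first-order definable in the encoding,
we can translate $\varphi$ and apply the result for coloured graphs.
\end{proof}

Theorem~\ref{thm:main} is unlikely to extend to bounded expansion, for a
reason observed by Pilipczuk et al.~\cite{psstv}. Given an $n$-vertex
graph, mark its vertices and subdivide every edge $n$ times. The resulting
graphs form a class of bounded expansion. Distinct marked vertices $u,v$
were adjacent exactly if deleting them separates some unmarked vertex from
all other marked vertices. So the theorem for this class would make $\FO$
non-uniformly fpt on all graphs. The same holds for every class in which
subdivisions of all graphs can be constructed in polynomial time.

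\section{Composing Types}\label{sec:comp}

In this section we adapt known composition arguments to the quantifiers
$Q_\cL$. We fix $q$ and $\ell$.

\subsection{Local Types}

We follow the treatment of $\FO$ by Gajarsk\'y et al.~\cite{gppt}; for
modular counting on graphs of bounded twin-width see~\cite{tww5}.

A \emph{division} of an ordered coloured graph is a partition $\cP$ into a
sequence of consecutive, possibly empty intervals, together with a graph
of \emph{links} on $\cP$, such that distinct unlinked parts are
homogeneous. Distances between parts are measured in the link graph. For
tuples of vertices we take the least distance between parts containing
their entries. The \emph{quotient data} consist of the order of the parts,
the links, and the adjacency between unlinked parts.

For a nonempty tuple $\bar a$, let $\ltp_0(\bar a)$ consist of its atomic
type and the parts containing its entries. Let $\ltp_{j+1}(\bar a)$
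consist of $\ltp_0(\bar a)$ and the classes
\[
\bigl[(\ltp_j(\bar ab))_{b\in P}\bigr]
\qquad\text{for all }P\in\cP\text{ with }\dist(P,\bar a)\le2^j,
\]
where $P$ is read in increasing order. Thus $\ltp_j(\bar a)$ involves only
parts at distance less than $2^j$ from $\bar a$, and $\ltp_{j+1}(\bar a)$
determines $\ltp_j(\bar a)$. Put
\[
\Lambda(P)=\bigl[(\ltp_{q-1}(b))_{b\in P}\bigr].
\]
For the division with one part, $\Lambda$ determines the type of the
ordered graph.

\begin{lemma}\label{lem:coarsen}
Let $\cP'$ be a division coarser than $\cP$ such that linked parts of
$\cP$ lie in equal or linked parts of $\cP'$, and let $P'\in\cP'$.
Consider the parts of $\cP'$ at distance less than $2^q$ from $P'$ and the
parts of $\cP$ inside them. Then $\Lambda'(P')$ is determined by the values
$\Lambda(P)$, the inclusions and the quotient data of these parts.
\end{lemma}

\begin{proof}
We first show that if $\dist(\bar a,\bar b)>2^j$, then $\ltp_j(\bar a)$,
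$\ltp_j(\bar b)$ and the quotient data determine $\ltp_j(\bar a\bar b)$.
For $j=0$ this follows from homogeneity. Suppose that
$\dist(\bar a,\bar b)>2^{j+1}$, and let $P$ be within distance $2^j$ of
$\bar a\bar b$, say of $\bar a$. For $v\in P$ we have
$\dist(\bar av,\bar b)>2^j$. By induction, the word
$(\ltp_j(\bar a\bar bv))_{v\in P}$ arises from
$(\ltp_j(\bar av))_{v\in P}$ by a renaming of letters that is determined
by $\ltp_j(\bar b)$. This gives its class.

Next we show that for $j<q$ the value $\ltp'_j(\bar a)$ is determined by
$\ltp_j(\bar a)$, the values $\Lambda(P)$ at $\cP'$-distance less than
$2^j$ from $\bar a$, and the quotient data. This is clear for $j=0$. Each
word listed in $\ltp'_{j+1}(\bar a)$ is a concatenation of words
$(\ltp'_j(\bar ab))_{b\in P}$ with $P\in\cP$. By induction it suffices to
know the class of $(\ltp_j(\bar ab))_{b\in P}$. If
$\dist(P,\bar a)\le2^j$ in $\cP$, this class is listed in
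$\ltp_{j+1}(\bar a)$. Otherwise the first paragraph obtains it from
$\Lambda(P)$.

Taking $j=q-1$, we get $\Lambda'(P')$ by renaming letters in the classes
$\Lambda(P)$ with $P\subseteq P'$ and multiplying. All parts involved lie
at $\cP'$-distance less than $2^{q-1}+2^{q-1}$ from $P'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minor}]
Bonnet et al.~\cite{tww1} showed that for every $h$ there is $d$ such that
a $d$-contraction sequence of a graph without a $K_h$-minor can be
computed in polynomial time. Order the vertices so that every part
occurring in the sequence is an interval. Each partition becomes a
division when we link the pairs of parts that are not homogeneous.

We maintain $\Lambda$ along the sequence. Initially there are no links,
and $\Lambda(\{v\})$ is determined by $v$ and its colours. A merge changes
$\Lambda$ only at the boundedly many parts at distance less than $2^q$
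from the new part. Lemma~\ref{lem:coarsen} recomputes each of these values
from a bounded amount of data. The last value gives the type.
\end{proof}

Let $B$ be a fixed finite ordered set. A \emph{$B$-graph} is a coloured
graph whose vertices are partitioned into possibly empty \emph{blocks}
indexed by $B$, each with a linear order. We regard it as an ordered
coloured graph by concatenating the blocks and marking each with its own
colour. For $W\subseteq B$, let $X|_W$ be the restriction of a $B$-graph
$X$ to the blocks in $W$. The \emph{product} $X\cdot Y$ is the disjoint
union in which, inside each block, the vertices of $X$ precede those of
$Y$.

\begin{corollary}\label{cor:windows}
\leavevmode
\begin{enumerate}
\item Fix a link graph on $B$ and, for each $w\in B$, a set
$W(w)\subseteq B$ containing all indices within distance $2^q$ of $w$. If
the edges of a $B$-graph $X$ join only equal or linked blocks, then the
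types $\tp_q(X|_{W(w)})$, for $w\in B$, determine $\tp_q(X)$.
\item The types $\tp_q(X)$ and $\tp_q(Y)$ determine $\tp_q(X\cdot Y)$.
Hence the types of $B$-graphs form a finite monoid.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $W$ contains all blocks at distance less than $2^j$ from
$\bar a$. Then $\tp_j(\bar a)$, taken in $X|_W$, determines
$\ltp_j(\bar a)$. This follows by induction on $j$, since the word
belonging to one block is obtained by erasing the letters of all other
blocks. Thus $\tp_q(X|_{W(w)})$ determines the value of $\Lambda$ at block
$w$. Lemma~\ref{lem:coarsen}, applied to the division with one part, now
gives~(1).

For (2), apply (1) to the $2|B|$ blocks of $X$ and $Y$, linking two blocks
when they belong to the same factor.
\end{proof}

\subsection{Skeletons}

Order-invariant types were composed along tree-decompositions by Elberfeld
et al.~\cite{efg}. The use of unbreakability to eliminate connectivity
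predicates is taken from~\cite{psstv}.

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Obtain $<$ from $\prec$ by deleting the ports and $\alpha_t$ and replacing
each child $s$ by $(I_s,<_s)$. For $a\in I_t$ let $\pi(a)=a$ if
$a\in V_t$, and $\pi(a)=s$ if $a\in I_s$ for a child $s$. For a tuple
$\bar a$ let $\bar a_s$ be its subtuple in $I_s$.

Let $\bar a$ have length $q-j$. Its \emph{inner data} record the
equalities between entries of $\pi(\bar a)$, which of these entries are
children, and for each such child $s$ the value $\tp_j(\bar a_s)$ in
$(\bI_s,<_s)$. By induction on $j$ we construct $\FOR$-formulae
$\psi_{\iota,\theta}$, depending only on the fixed data, such that every
$\bar a$ with inner data $\iota$ satisfies
\[
\tp_j(\bar a)=\theta\text{ in }(\bI_t,<)
\quad\Longleftrightarrow\quad
(\Sk_t,\prec)\models\psi_{\iota,\theta}(\pi(\bar a)).
\]
The case $j=q$ proves the lemma.

We begin with the atomic type of $\bar a$, for any $j$. Consider a
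relation of $\Delta$ in $G[C_s]$, for a child $s$, with arguments from
$\bar a_s$ and $\alpha_s$. Its truth value can be read from $\iota$ if $s$
occurs in $\pi(\bar a)$, and from the colour of $s$ otherwise. The ports
identify the arguments in $\alpha_s$. Also, the vertices of $\alpha_t$ are
definable by their colours. This gives the required formulae for colours
and edges. Equality and order are determined by $\iota$ and $\prec$.

For a connectivity atom let $Z$ be the set of deleted vertices, so
$|Z|\le k$. Define a graph $D$ on $V_t\setminus Z$ by joining $u$ and $v$
if they are adjacent in $G$, or if they lie in some $\alpha_s$ and are
connected in $G[C_s]-Z$. By the previous paragraph, $D$ is first-order
definable in $\Sk_t$ with parameters $\pi(\bar a)$. Two of its vertices
are connected in $D$ exactly if they are connected in $G[C_t]-Z$.

By unbreakability, at most one component of $D$ has more than $\kappa$
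vertices. So two vertices are connected in $D$ exactly if their distance
is at most $\kappa$, or each has more than $\kappa$ vertices within
distance $\kappa$. This condition is first-order. Finally, a path starting
in $I_s$ either stays in $C_s$ or first reaches $\alpha_s$ inside
$G[C_s]$. Applying this at both ends of a path reduces the connectivity
atom to connectivity in $D$ and in the graphs $G[C_s]-Z$.

Now let $j>0$. The word $(\tp_{j-1}(\bar ab))_{b\in I_t}$ is the
concatenation, in the order $\prec$, of the words
\[
u_y=(\tp_{j-1}(\bar ab))_{b\in\pi^{-1}(y)}\qquad(y\in\Sk_t).
\]
If $y$ is not a child, then $u_y$ is empty or a single letter, which is
definable by induction. If $y$ is a child, consider the word
$(\tp_{j-1}(\bar a_yb))_{b\in I_y}$, computed in $(\bI_y,<_y)$. Its class
is known from $\iota$ or from the colour of $y$. Each of its letters,
together with $\iota$ and the equalities between $y$ and $\pi(\bar a)$,
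determines the inner data of $\bar ab$. The formulae already constructed,
evaluated at $(\pi(\bar a),y)$, therefore specify a renaming that turns
this word into $u_y$.

Thus $[u_y]$ is determined by the truth values of finitely many fixed
formulae at $(\pi(\bar a),y)$. A quantifier $Q_\cL\,y$ tests whether the
product of the classes $[u_y]$ has a prescribed value.
\end{proof}

\section{Graphs of Bounded Degree}\label{sec:degree}

We now prove Lemma~\ref{lem:degree}. For each vertex of degree greater
than $d$, introduce one colour for that vertex and one for its neighbours,
and delete its incident edges. The original graph is definable in the new
one. So we may assume that the input $G=(V,E)$ has maximum degree at most
$d$. Fix $q$ and $\ell$, and put
\[
r=2^q,\qquad J=2r+1,\qquad \rho=2r+J.
\]

\subsection{Blocks and Windows}

Greedily assign labels from a bounded set $[p]$ to the vertices, so that
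distinct vertices with the same label have distance greater than
$2\rho+1$. Let $\delta_i(v)$ be the minimum of $J$ and the distance from
$v$ to the vertices with label $i$. Write
$\delta(v)=(\delta_1(v),\dots,\delta_p(v))$.

A \emph{height function} is a map $\eta$ from the vertices to
$\{0,\dots,J\}$ that changes by at most one along each edge. Given a height
function, we put $v$ into the block with index $(\delta(v),\eta(v))$. This
index lies in the set $B$ of vectors in $\{0,\dots,J\}^{p+1}$ having a zero
among their first $p$ coordinates. For $b\in B$ let $i(b)\in[p]$ be the
first such coordinate, and call the last coordinate the \emph{height} of
$b$. Let $B_0$ be the set of indices of height zero.

Fix an order on $B$. Link two indices if their $\ell_\infty$-distance is
one. Then edges join only equal or linked blocks. The \emph{window} at
$w\in B$ is
\[
W(w)=\{b\in B:\|b-w\|_\infty\le r\}.
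\]
By Corollary~\ref{cor:windows}, it suffices to compute the types of all
windows for one height function and one choice of orders on the blocks.

Call $w$ \emph{low} if its height is at most $r$. In this case $W(w)$
contains an index of height zero and none of height $J$. If $w$ is not
low, then $W(w)$ is disjoint from $B_0$. Let $M_w$ be the monoid of types
of $W(w)$-graphs, and let $M$ be the direct product of the $M_w$ over all
low $w$. The \emph{value} of a $B$-graph $X$ is
\[
\langle X\rangle=\bigl(\tp_q(X|_{W(w)})\bigr)_{w\text{ low}}\in M.
\]
We have $\langle X\cdot Y\rangle=\langle X\rangle\langle Y\rangle$.

\subsection{Patches}

We shall set aside some copies of frequent neighbourhoods and order them
in a prescribed way. Frequent neighbourhoods are exploited in a related
manner by Grange~\cite{grange} and by Ghasemi and Grange~\cite{gg}.

The \emph{sphere} at $z$ is $G[N_\rho(z)]$ with its colours, its centre
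$z$ and the restriction of $\delta$. There are boundedly many isomorphism
types of spheres. Let $\cF$ be a set of such types. An
\emph{$\cF$-patch} consists of
\begin{itemize}
\item a disjoint union of any finite number of spheres with types in
$\cF$,
\item a height function on this union that equals $J$ at all vertices at
distance exactly $\rho$ from their centre, and
\item a linear order on each of the resulting blocks.
\end{itemize}
Patches are $B$-graphs and are closed under products. So their values form
a submonoid $M_\cF$ of $M$. Choose an idempotent $e$ in the minimal ideal
of $M_\cF$. By a basic fact about finite monoids (see~\cite{pin}),
\[
\Gamma=eM_\cF e
\]
is a group with identity $e$. Its projection $\Gamma_w$ to $M_w$ is a
group with identity $e_w$. Fix a patch $P_e$ of value $e$.

A \emph{switch} is a pair $(P,P')$ of $\cF$-patches that differ at most in
the order of one block of height zero. Let $\Gamma_0$ be the subgroup of
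$\Gamma$ generated by the elements
\begin{equation}\label{eq:gen}
(e\langle P'\rangle e)(e\langle P\rangle e)^{-1}
\qquad\text{for all switches }(P,P').
\end{equation}

\begin{lemma}\label{lem:board}
There is an $\cF$-patch $P_*$ that can be given any value in $\Gamma_0$ by
reordering its blocks of height zero.
\end{lemma}

\begin{proof}
Let $m=|\Gamma|$. For a switch $(P,P')$, the patch
$(P_e\cdot P)^m\cdot P_e$ has value $(e\langle P\rangle e)^m=e$. Reordering
its first copy of $P$ into $P'$ changes the value to the
element~\eqref{eq:gen}. Choose one such patch for each of the finitely
many generators and multiply these patches. Let $P_*$ be the $m$th power of
the result. Every element of the finite group $\Gamma_0$ is a product of
at most $m$ generators. We obtain it by making at most one switch in each
of the $m$ factors.
\end{proof}

For each of the boundedly many sets $\cF$, the algorithm is given
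$\Gamma$, $P_e$ and $P_*$. These objects do not depend on the input. We
have no computable bound on the sizes of the patches, and this is the
source of non-uniformity.

\subsection{A Coset of Realisable Values}

Let $N$ bound the total number of spheres in $P_*$ and $P_e$, for all
$\cF$. Let $K$ bound the size of a ball of radius $2\rho$. Call a sphere
type \emph{frequent} if it occurs at more than $NK$ vertices of $G$. From
now on, $\cF$ is the set of frequent types. A vertex is \emph{rare} if the
type of its sphere is not frequent. There are boundedly many rare
vertices.

For each sphere of $P_*$ and $P_e$, greedily choose a sphere of the same
type in $G$, so that the chosen centres have pairwise distance greater
than $2\rho$. Identify the vertices of the two patches with the vertices
of these disjoint \emph{reserved} spheres. Let $Y$ be the set of all other
vertices. Let $X$ be the union of the reserved spheres and the spheres at
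rare vertices, and put
\[
\eta_0(v)=\max\{0,\,J-\dist(v,X)\}.
\]
Define $\eta$ to be $\eta_0$ on $Y$, and the height function of the patch
on each reserved sphere. If an edge leaves a reserved sphere, then at its
end in that sphere both $\eta$ and $\eta_0$ equal $J$. Hence $\eta$ is a
height function on $G$, and we use it to define the blocks. Only boundedly
many vertices have positive height.

Fix a numbering of $V$, and use it to order the vertices of $Y$ within
each block of positive height. An \emph{arrangement} $o$ is a choice of a
linear order on the vertices of $Y$ in each block of height zero. It turns
$G[Y]$ into a $B$-graph $Y_o$. Put
\[
\gamma(o)=e\langle Y_o\rangle e\in M.
\]
The coordinate $\gamma_w(o)$ depends only on the orders on the blocks in
$W(w)\cap B_0$.

\begin{lemma}\label{lem:coset}
All the elements $\gamma(o)$ lie in the group $\prod_w\Gamma_w$, and they
lie in one right coset of its subgroup $\Gamma_0$.
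\end{lemma}

\begin{proof}
Let $b\in B_0$ and $i=i(b)$, and let
$D=\{b'\in B:\|b'-b\|_\infty\le2r\}$. We construct an $\cF$-patch that
agrees with $Y_o$ on $D$.

Take the spheres at all non-rare vertices $z$ with label $i$. They are
disjoint, and there are no edges between them. On the sphere at $z$ use
the height function
\[
\eta'(v)=\max\{\eta_0(v),\,\dist(v,z)-2r\},
\]
which equals $J$ at distance $\rho$ from $z$.

Suppose that $v$ lies in this sphere and $(\delta(v),\eta'(v))\in D$. Then
$\delta_i(v)\le2r$. All other vertices with label $i$ are further than
$\rho$ from $v$, so $\dist(v,z)\le2r$. Thus
$\eta_0(v)=\eta'(v)\le2r<J$. It follows that $v\notin X$, so $v$ belongs
to $Y$ and has the same block index there. Conversely, let $v\in Y$ have
its index in $D$. Then $v\notin X$, and $v$ is within distance $2r$ of a
vertex $z$ with label $i$. Hence $z$ is not rare, and
$\eta'(v)=\eta_0(v)$.

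We can therefore order the blocks in $D$ as in $Y_o$. Order all other
blocks by the numbering of $V$. This gives an $\cF$-patch $P_{b,o}$ with
$P_{b,o}|_D=Y_o|_D$. Every window containing $b$ is a subset of $D$, so
\begin{equation}\label{eq:copy}
\gamma_w(o)=(e\langle P_{b,o}\rangle e)_w
\qquad\text{whenever }b\in W(w).
\end{equation}
Every low window contains some $b\in B_0$. Hence
$\gamma_w(o)\in\Gamma_w$ for all low $w$.

Suppose that $o$ and $o'$ differ only on block $b$. Then
$(P_{b,o},P_{b,o'})$ is a switch, and
\[
\gamma(o')\gamma(o)^{-1}
=(e\langle P_{b,o'}\rangle e)(e\langle P_{b,o}\rangle e)^{-1}\in\Gamma_0.
\]
Indeed, the equality holds by~\eqref{eq:copy} in the coordinates $w$ with
$b\in W(w)$, and in all other coordinates both sides equal $e_w$. Any two
arrangements are connected by changing one block at a time.
\end{proof}

Denote this coset by $\mathcal R$.

\begin{lemma}\label{lem:realise}
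From any element of $\mathcal R$ one can compute, in polynomial time,
$\tp_q(G,<)$ for some order $<$.
\end{lemma}

\begin{proof}
The given element equals $g\gamma(o)$ for some $g\in\Gamma_0$ and some
arrangement $o$. By Lemma~\ref{lem:board}, reorder the blocks of height
zero in $P_*$ so that its value is $g$. Within each block of $G$, put the
vertices of $P_*$ first, then those of $Y_o$, and then those of $P_e$.

An edge leaving a reserved sphere has an end of height $J$, so it lies in
no low window. On every low window, $G$ therefore coincides with
$P_*\cdot Y_o\cdot P_e$. Thus the tuple of types of the low windows is
\[
g\langle Y_o\rangle e=ge\langle Y_o\rangle e=g\gamma(o),
\]
which is the given element. The other windows contain only boundedly many
vertices. Their orders depend on neither $g$ nor $o$, so their types can
be computed directly. Corollary~\ref{cor:windows} now gives the type of
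$G$. The computation does not require $g$ or $o$.
\end{proof}

It remains to compute an element of $\mathcal R$. We shall do so without
computing $\gamma(o)$ for a whole arrangement $o$.

\subsection{Smooth Orders}

Let $n=|V|$ and $\lambda=\lceil\log_2n\rceil+1$. Give the vertices
\emph{names} in $\{0,1\}^\lambda$ whose first $\lambda-1$ bits are pairwise
distinct. For $c\in B_0$, let $\nu_c(v)$ be the name of the vertex with
label $i(c)$ in $N_{2r}(v)$. There is at most one such vertex. If there is
none, let $\nu_c(v)=0^\lambda$.

Let $\Omega=\{0,\dots,\lambda\}^{B_0}$. For $a\in\Omega$, the
\emph{$a$-key} of $v$ is the list, indexed by $c\in B_0$, of the prefixes
of length $a_c$ of the strings $\nu_c(v)$. Let $<_a$ be the order that
sorts $V$ lexicographically by $a$-keys and breaks ties by the numbering.
A tuple $\omega\in\Omega^{B_0}$ defines an arrangement, in which block $b$
is ordered by $<_{\omega_b}$. For low $w$, put $S_w=W(w)\cap B_0$. Then
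$\gamma_w$ is well defined on $\Omega^{S_w}$.

For nonempty $S\subseteq B_0$ let
\[
\Omega_S=\{a\in\Omega: a_c=0\text{ for all }c\notin S,\
\textstyle\max_ca_c=\lambda\}.
\]
A tuple $\omega\in\Omega^S$ is \emph{smooth} if its entries lie in
$\Omega_S$ and $\|\omega_b-\omega_{b'}\|_\infty\le1$ for all $b,b'\in S$.
The empty tuple is also called smooth.

\begin{lemma}\label{lem:smooth}
Given a low $w$ and a smooth $\omega\in\Omega^{S_w}$, one can compute
$\gamma_w(\omega)$ in polynomial time.
\end{lemma}

\begin{proof}
Let $S=S_w$, and let $U$ be the set of vertices of $Y$ in the blocks of
$W(w)$. For $c\in S$ and $v\in U$ we have $\delta_{i(c)}(v)\le2r$, so
$\nu_c(v)$ is the name of a vertex in $N_{2r}(v)$. For adjacent
$u,v\in U$, the vertices named by $\nu_c(u)$ and $\nu_c(v)$ have the same
label and distance at most $4r+1$. Hence $\nu_c(u)=\nu_c(v)$.

Let $a$ be the coordinatewise minimum of the entries of $\omega$. Each
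$\omega_b-a$ is a $0$--$1$ vector, and $a$ vanishes outside $S$. Adjacent
vertices of $U$ thus have equal $a$-keys. Moreover, $a_c\ge\lambda-1$ for
some $c\in S$, so at most $K$ vertices of $U$ share an $a$-key. If we list
$U$ in the order $<_a$, every edge therefore joins positions fewer than
$K$ apart.

Turn this list into a word by recording at each vertex $v$
\begin{itemize}
\item its colours, its block, and its adjacency to the preceding $K$
positions;
\item its rank within its block, if the block has positive height;
\item bit number $a_c+1$ of $\nu_c(v)$, for each $c\in S$ with
$a_c<\lambda$;
\item the first index $c$ at which its $a$-key differs from that of its
predecessor, or $\infty$ if there is no such index.
\end{itemize}
The alphabet is bounded. The coloured graph $G[U]$, its blocks, and the
orders on the blocks of positive height are first-order definable in this
word.

So is each order $<_{\omega_b}$. To see this, let $u<_av$. The first index
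$c$ at which their $a$-keys differ is the least index recorded at a
position in $(u,v]$; here $c=\infty$ if the keys agree. Compare the
recorded bits of $u$ and $v$ at the indices $c'<c$ with
$(\omega_b)_{c'}=a_{c'}+1$. The first difference, if there is one, decides
their order under $<_{\omega_b}$. If there is none, then
$u<_{\omega_b}v$. The defining formula depends only on $\omega_b-a$, for
which there are boundedly many possibilities.

Every $\FOR$-sentence can be expressed in monadic second-order logic, by
guessing runs of automata along the order. Each possible type of the
ordered window on $U$ is therefore expressed by an $\MSO$-sentence about
our word. By B\"uchi's theorem~\cite{buchi}, a finite automaton computes
this type. Multiplying by $e_w$ on both sides gives $\gamma_w(\omega)$.
\end{proof}

\subsection{Cancellation}

The restrictions of one tuple $\omega\in\Omega^{B_0}$ to the sets $S_w$
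will not in general all be smooth. We replace the single tuple by a word
in a free group.

Let $F_S$ be the free group on the set $\Omega^S$. For $S'\subseteq S$,
restriction of tuples extends to a homomorphism $F_S\to F_{S'}$. An
\emph{alternating word} is a word of the form
\[
x_1x_2^{-1}x_3\cdots x_{2m}^{-1}x_{2m+1}.
\]
If $u,v,w$ are alternating, then so is $uv^{-1}w$.

The next lemma is an acyclic carrier argument. The first half of its proof
is a version of Moore's procedure for filling horns in simplicial groups
(see~\cite[\S17]{may}).

\begin{lemma}\label{lem:cancel}
There are alternating words $\tau_S$, for $S\subseteq B_0$, such that
\begin{enumerate}
\item all letters of $\tau_S$ are smooth tuples in $\Omega^S$, and
\item for $S'\subseteq S$, the restriction of $\tau_S$ equals $\tau_{S'}$
in $F_{S'}$.
\end{enumerate}
The word $\tau_S$ has length $O(\lambda^{|S|})$, and all these words can
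be computed in time polynomial in $\lambda^{|B_0|}$.
\end{lemma}

\begin{proof}
Let $\tau_\emptyset$ consist of one letter, the empty tuple. Now let
$S\ne\emptyset$, and suppose that the words for all proper subsets of $S$
have been constructed. Write $d_b$ for the deletion of entry $b$ from a
tuple, and put $\tau^b=\tau_{S\setminus\{b\}}$. Maps on tuples are applied
to words letter by letter, and all equalities below hold in the free
groups. It suffices to achieve $d_b\tau_S=\tau^b$ for every $b\in S$. By
induction,
\begin{equation}\label{eq:compatible}
d_{b'}\tau^b=d_b\tau^{b'}\qquad(b\ne b').
\end{equation}
Let $\zeta\in\Omega^S$ be the smooth tuple each of whose entries is the
vector that equals $\lambda$ on $S$ and $0$ elsewhere.

\emph{All restrictions but one.} For each $k\in S$ we construct an
alternating word $g_k$ in smooth tuples such that
\begin{equation}\label{eq:horn}
d_bg_k=\tau^b\qquad\text{for all }b\in S\setminus\{k\}.
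\end{equation}
For $b\ne k$, let $s_b$ insert a copy of entry $k$ at place $b$. Start
with $g=\zeta$. For each $b\ne k$ in turn, replace $g$ by
\[
(s_b\tau^b)\,(s_bd_bg)^{-1}\,g.
\]
The new word is alternating. Its letters are smooth, because
$\Omega_{S\setminus\{b\}}\subseteq\Omega_S$ and we only copy entries.
Since $d_bs_b$ is the identity, its image under $d_b$ is $\tau^b$. If $b'$
was treated earlier, then $d_{b'}$ commutes with $s_b$, and
$d_{b'}\tau^b=d_bd_{b'}g$ by~\eqref{eq:compatible}. So the first two
factors cancel under $d_{b'}$, and the equation for $b'$ is preserved. At
the end we have~\eqref{eq:horn}.

\emph{All restrictions.} For $0\le t\le\lambda$, let
$h_t\colon\Omega\to\Omega$ replace $a_c$ by $\max\{a_c,t\}$ for every
$c\in S$. The map $h_0$ is the identity, each $h_t$ preserves $\Omega_S$,
and $h_\lambda$ is constant on $\Omega_S$. Moreover,
\begin{equation}\label{eq:lipschitz}
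\|h_t(a)-h_{t'}(a')\|_\infty\le\max\{\|a-a'\|_\infty,\,|t-t'|\}.
\end{equation}

Start with counters $t_b=0$ for $b\in S$. Increase them one at a time, in
cyclic order, until all equal $\lambda$. This takes $m=\lambda|S|$ steps.
Let $k_j$ be the place whose counter is increased in step $j$. Let
$\Phi_j$ be the map that applies $h_{t_b}$ to entry $b$ of a tuple, for
each $b$, using the counters after $j$ steps. The counters always differ
by at most one, so by~\eqref{eq:lipschitz} the map $\Phi_j$ preserves
smoothness in $\Omega^S$. It also acts on tuples indexed by subsets of
$S$, and it commutes with deletions. Put
\[
\tau_S=\Bigl(\prod_{j=1}^{m}
(\Phi_{j-1}g_{k_j})(\Phi_jg_{k_j})^{-1}\Bigr)\,\zeta .
\]
This is an alternating word in smooth tuples.

Fix $b\in S$. Under $d_b$, the $j$th factor becomes
$(\Phi_{j-1}\tau^b)(\Phi_j\tau^b)^{-1}$. If $k_j\ne b$, this follows
from~\eqref{eq:horn}. If $k_j=b$, both the image of the factor and this
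expression are trivial, because $\Phi_{j-1}$ and $\Phi_j$ agree away from
place $b$. The product telescopes, and
\[
d_b\tau_S=\tau^b\,(\Phi_m\tau^b)^{-1}\,d_b\zeta=\tau^b.
\]
For the last equality, note that $\Phi_m$ sends every letter of the
alternating word $\tau^b$ to $d_b\zeta$.

The length of $g_k$ is at most a bounded multiple of $\max_b|\tau^b|$, and
$|\tau_S|\le2m\max_k|g_k|+1$. This gives the length bound. The
construction is explicit, which gives the time bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Compute the labels, the frequent types, the reserved spheres and the
heights. Then construct the words of Lemma~\ref{lem:cancel}.

By Lemma~\ref{lem:coset}, $\gamma$ extends to a homomorphism
$F_{B_0}\to\prod_w\Gamma_w$, and each $\gamma_w$ extends to a homomorphism
$F_{S_w}\to\Gamma_w$. A right coset is closed under
$(x,y,z)\mapsto xy^{-1}z$. Since $\tau_{B_0}$ is alternating, it follows
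that
\[
\gamma(\tau_{B_0})\in\mathcal R.
\]
By Lemma~\ref{lem:cancel}(2), coordinate $w$ of this element is
$\gamma_w(\tau_{S_w})$. All letters of $\tau_{S_w}$ are smooth. We
evaluate them by Lemma~\ref{lem:smooth} and form their alternating product
in $\Gamma_w$. This yields an element of $\mathcal R$, and
Lemma~\ref{lem:realise} turns it into the required type.

Since $|B_0|$ is bounded and $\lambda=O(\log n)$, we have
$\lambda^{|B_0|}=O(n)$. The algorithm thus makes $O(n)$ calls to
Lemma~\ref{lem:smooth}, and its running time is polynomial with an
absolute exponent.
\end{proof}

\section*{Conclusion and Further Research}

On graphs with an excluded topological subgraph, model-checking remains
non-uniformly fixed-parameter tractable when successor-invariant $\FO$ is
replaced by order-invariant $\FO$ with modular counting, arbitrary regular
quantifiers and connectivity predicates. Invariance is needed only on the
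input structure.

We leave two questions open. The first is whether the algorithm can be
made uniform, as the one in~\cite{ek} is. The values of patches and
switches can be enumerated, but we do not know how to recognise that the
enumeration is complete.

The second is whether order-invariant $\FOM$, without connectivity
predicates, is tractable on classes of bounded expansion. Our proof
isolates the parts of bounded degree by small separators, so that their
orders can be chosen independently. Graphs of bounded expansion need not
have such separators.

\end{document}
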